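# A uniform Painlevé description of soliton–rarefaction wave interaction in the Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Korteweg–de Vries soliton that overtakes a rarefaction wave either tunnels through it or is trapped. Modulation theory predicts both outcomes, but it is formal and becomes singular at the threshold between them. Here the Inverse Scattering Transform is used to prove a single formula for the interaction. The formula is a two-fold Darboux transform of a self-similar Painlevé II solution, with explicitly modulated parameters. Its error is $O(1/t)$ on $x\ge\delta t$, uniformly in the soliton's amplitude and initial distance from the step, with no upper limit on time. Three consequences are derived. First, an elementary expression is obtained for the soliton on the ramp, including its phase, which solves an open problem of Ablowitz, Cole, El, Hoefer and Luo. Second, trapping and tunneling are joined by a one-parameter family of limiting solutions that does not depend on the shape of the step. Third, the phase shift stays finite at the threshold.

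## 1 Introduction

A solitary wave that runs into a large-scale expanding flow loses amplitude, and it may or may not get through. The simplest model in which the wave and the flow obey the same equation is the Korteweg–de Vries (KdV) equation

$$u_t+6uu_x+\varepsilon^2u_{xxx}=0. \tag{1.1}$$

An upward step of height $c^2$ spreads into a rarefaction wave (RW), which is close to the ramp $x/(6t)$ on $0<x<6c^2t$.

Maiden et al. [2] described soliton–mean field interaction by Whitham modulation theory. Ablowitz, Cole, El, Hoefer and Luo [1] developed the KdV case and compared it with perturbation theory and the Inverse Scattering Transform (IST). They predict that a soliton of amplitude $2\kappa_0^2$ decays like $t^{-2/3}$ on the ramp and tunnels if $\kappa_0>c$. The predicted phase shift diverges as $\kappa_0\downarrow c$. The modulation approach has since been applied to box data [3].

Exact results are more limited. The scattering data of a soliton plus a sharp step were computed in [4]. Mucalica and Pelinovsky [5] identified the trapped soliton with a pair of resonant poles. They also found that a Darboux transformation at one real spectral value produces a tunneling soliton but not a trapped one. The IST formulas of [1, 4] apply when the soliton is far from the RW, and an IST formula on the ramp is posed as an open problem in [1, Sec. 4.2].

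The long-time form of the RW for fixed data was obtained formally in [6] and, away from its edges, rigorously in [7]. In that limit the interaction is already over. A rigorous treatment of a trial soliton in a different background, a modified KdV soliton gas, is given in [8].

This paper derives an approximation that is uniform in the data as well as in $x$ and $t$. The soliton is split off the reflection coefficient as a rational factor of degree two. The remaining mean field is analyzed by nonlinear steepest descent, and the soliton is restored by an exact Darboux transformation. The denominator of that transformation is comparable to the integral of a positive function, which keeps the error under control at the threshold.

Several ingredients are borrowed. Painlevé II similarity solutions of KdV go back to [9], and iterated Darboux transformations to [10]. The Painlevé parametrix is of the type used in [11, 12], and the change of spectral variable follows the idea of [13]. Combinations of Painlevé II eigenfunctions like those below describe the Baik–Rains and Baik–Ben Arous–Péché transitions in probability [14, 15]. Their interpretation as Darboux transforms is due to [16]; see also [17].

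### 1.1 Initial Value Problem

We measure $u$, $x$ and $t$ in units of $c^2$, $\varepsilon/c$ and $\varepsilon/c^3$, so that $c=\varepsilon=1$. A soliton of amplitude $2\kappa_0^2$ at $x_0<0$ then has parameters $\kappa=\kappa_0/c$ and $L=c|x_0|/\varepsilon$. The initial condition is

$$u(x,0)=S(x)+2\kappa^2\operatorname{sech}^2\kappa(x+L). \tag{1.2}$$

Here $S$ is any measurable function with $0\le S\le1$, $S=0$ for $x<-\ell$, and $S=1$ for $x>0$. The Heaviside function $S=H$ is the case studied in [1].

Fix $S$, a number $\delta\in(0,1)$, and a compact interval $\mathcal K\subset(0,\infty)$, which may contain $1$. Estimates are uniform for

$$\kappa\in\mathcal K,\qquad L\ge L_0,\qquad t\ge t_0,\qquad x\ge\delta t, \tag{1.3}$$

where $L_0$, $t_0$ and all constants depend only on $S,\delta,\mathcal K$. Expansions as the spectral parameter $\lambda$ tends to infinity are the exception; they are taken at fixed parameters.

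The main result, Theorem 1, is

$$u(x,t)=1+(3t)^{-2/3}\,U(s;w_1,w_2)+O(1/t). \tag{1.4}$$

The function $U$, defined in (3.3), does not depend on the data. Its arguments are given explicitly in (4.1)–(4.3). No relation between $t$ and $L$ is assumed. In the original variables the error is $O(\varepsilon/(ct))$, so (1.4) covers the small dispersion and long-time limits together.

Section 2 factors the reflection coefficient, Sec. 3 introduces $U$, and Sec. 4 proves (1.4). Section 5 deduces the soliton on the ramp, the crossover between trapping and tunneling, and the phase shift. Section 6 concludes.

## 2 Inverse Scattering Transform

### 2.1 General Formulation

Put $X=x-6t$, $q=u-1$ and $\theta=4t\lambda^3+X\lambda$. Then $q(X,t)$ solves KdV, with scattering problem $\psi''+(q+\lambda^2)\psi=0$. Since $q(X,0)\le2\kappa^2\operatorname{sech}^2\kappa(X+L)$, there is at most one eigenvalue $\lambda=i\eta$, and $0<\eta\le\kappa$. Let $c_0$ be its norming constant and $R$ the right reflection coefficient.

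We use the following form of the IST [18, Theorems 1.2 and 4.1]. Suppose $q(X,0)$ is real, bounded, and $O(X^{-5})$ at $+\infty$. Then the solutions with data truncated on the left converge to a classical solution $q=2\partial_X^2\log\det(1+\mathbb H)$ for $t>0$. Here $\mathbb H$ is the Gel'fand–Levitan–Marchenko (GLM) operator built from $Re^{2i\theta}$ and the discrete data, and $1+\mathbb H$ is invertible. This is the solution meant throughout.

To identify $q$, it suffices to find functions $\psi(X,\lambda)$ and $\phi(X,\lambda)$ with these properties:

1. Both are analytic for $\operatorname{Im}\lambda>0$ and continuous up to $\mathbb R$, except that $\phi$ may have a simple pole at $i\eta$.
2. Both $e^{-i\theta}\psi$ and $e^{i\theta}\phi$ are $1+O(1/\lambda)$.
3. On $\mathbb R$, $\phi(\lambda)=\psi(-\lambda)+R(\lambda)\psi(\lambda)$. If there is an eigenvalue, $\operatorname{Res}_{i\eta}\phi=ic_0\psi(i\eta)$.

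Indeed, a Hardy space projection turns these conditions into the GLM equation [18, Sec. 2.2]. That equation has only one solution, so $\psi$ is the Jost function of $q$. For our data $R$ continues meromorphically to $i\eta$, and then $ic_0=\operatorname{Res}_{i\eta}R$.

### 2.2 Spectral Data for a Soliton plus a Step

Write

$$\gamma=-i\lambda,\qquad \omega=\sqrt{1+\gamma^2},\qquad E=e^{-2\kappa L},\qquad \eta_0^2=\kappa^2-1,$$

with $\operatorname{Re}\omega>0$, and let $W(f,g)=fg'-f'g$. At $t=0$ the Jost solutions are, as in [4],

$$\phi_0=e^{\omega x}\big[\omega-\kappa\tanh\kappa(x+L)\big]\ \ (x<-\ell),\qquad
\psi_0=e^{-\gamma x}\,\frac{\gamma+\kappa\tanh\kappa(x+L)}{\gamma+\kappa}\ \ (x>0). \tag{2.1}$$

Therefore

$$R=-\frac{J(\gamma)}{J(-\gamma)},\qquad J(\gamma)=W\big(\psi_0(\cdot,-\gamma),\phi_0\big). \tag{2.2}$$

Let $\phi_S$ solve $\phi_S''=(\omega^2-S)\phi_S$ and equal $e^{\omega x}$ for $x<-\ell$. Set $j(\gamma)=\phi_S'(0)-\gamma\phi_S(0)$. The soliton is $O(E)$ on $[-\ell,0]$, so for bounded $\gamma$ away from $\kappa$,

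$$J=(\omega-\kappa)\,j+O(E). \tag{2.3}$$

For real $\gamma$, the function $e^{\gamma x}(\phi_S'-\gamma\phi_S)$ is positive on the left and has derivative $e^{\gamma x}(1-S)\phi_S\ge0$. Hence $j>0$. For real $\lambda$ with $0<|\lambda|<1$, $\phi_S$ is real and $\gamma$ is imaginary, so again $j\ne0$.

Put $\rho=\kappa^2/\sqrt{1+\kappa^2}$, so that $\eta_0^2<\rho^2<\kappa^2$. After dividing $\mathcal K$ into finitely many short intervals, we can fix positive numbers $\alpha,\rho_1,\rho_2$ with

$$\max(1-\delta/6,\,1-\kappa^2)<\alpha^2<1,\qquad \eta_0^2<\rho_1^2,\qquad \rho_1<\rho<\rho_2<\kappa .$$

In the $\lambda$-plane, let $\mathcal U$ be a thin neighborhood of the cross $[-\alpha,\alpha]\cup[-i\rho_2,i\rho_2]$. Choose it so that $j$ and $J$ are analytic, and $j\neq0$, on its closure.

In $\mathcal U$, the factor $\omega-\kappa=(\gamma^2-\eta_0^2)/(\omega+\kappa)$ has two zeros, counted with multiplicity. Rouché's theorem and the contour integrals for sums of powers of zeros give

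$$J=(\gamma-\gamma_1)(\gamma-\gamma_2)J_0,\qquad \gamma_1+\gamma_2=O(E),\qquad \gamma_1\gamma_2=-\eta_0^2+O(E). \tag{2.4}$$

By the maximum principle, $J_0=j/(\omega+\kappa)+O(E)$, which has no zeros. The numbers $\gamma_1,\gamma_2$ are real or complex conjugate, and $\gamma_n^2=\eta_0^2+O(E)$. We order them so that $\operatorname{Re}\gamma_1\ge\operatorname{Re}\gamma_2$. If they coincide, divided differences below are read as derivatives.

The key parameter is $\Gamma=\gamma_1+\gamma_2$. To compute it, let $\phi_n=\phi_0(\cdot,\gamma_n)$ and

$$\Lambda(\gamma)=\psi_0'(0,-\gamma)/\psi_0(0,-\gamma)=\gamma+O(E).$$

The condition $J(\gamma_n)=0$ means $\phi_n'(0)=\Lambda(\gamma_n)\phi_n(0)$. Green's identity then gives

$$\Gamma\int_{-\infty}^0\phi_1\phi_2\,dx=\phi_1(0)\phi_2(0)\,\frac{\Lambda(\gamma_1)-\Lambda(\gamma_2)}{\gamma_1-\gamma_2}=\phi_1(0)\phi_2(0)\,(1+O(E)).$$

At both zeros $\omega=\kappa+O(E)$. So for $x<-\ell$,

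$$\phi_n=e^{(\omega-\kappa)x}\big[\kappa E^{1/2}\operatorname{sech}\kappa(x+L)+O(E)e^{\kappa x}\big],$$

and $\phi_n,\phi_n'=O(E)$ on $[-\ell,0]$. The integral is therefore $2\kappa E(1+O(LE))$.

The Wronskian $W(\phi_n,\phi_S)$ equals $4\kappa^2E+O(E^2)$ at $x=-\ell$ and changes by $O(E^2)$ across the step. At $x=0$ it equals $\phi_n(0)(j(\gamma_n)+O(E))$. This determines $\phi_n(0)$, and we obtain

$$\Gamma=\frac{8\kappa^3e^{-2\kappa L}}{j(\eta_0)j(-\eta_0)}\,\big(1+O(LE)\big)>0. \tag{2.5}$$

Eigenvalues correspond to negative zeros of $J$, and (2.3) excludes these from $[-\kappa,-\rho_2]$. Hence there is an eigenvalue exactly when $\gamma_1\gamma_2<0$, and then $\eta=-\gamma_2$.

### 2.3 Factorization of the Reflection Coefficient

Equations (2.2) and (2.4) give

$$R=R_{\rm m}\,\frac{(\gamma-\gamma_1)(\gamma-\gamma_2)}{(\gamma+\gamma_1)(\gamma+\gamma_2)}, \tag{2.6}$$

where $R_{\rm m}$ describes the mean field. In $\mathcal U$,

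$$R_{\rm m}=-e^{2i\chi(\lambda)},\qquad \chi(\lambda)=\frac1{2i}\log\frac{J_0(\gamma)}{J_0(-\gamma)},\qquad\chi(0)=0. \tag{2.7}$$

The function $\chi$ is odd, analytic, uniformly bounded, and real on the real axis. For $S=H$,

$$j=\omega-\gamma,\qquad J=(\omega-\gamma)(\omega-\kappa)-\frac{\kappa(1-\tanh\kappa L)}{\kappa-\gamma}. \tag{2.8}$$

In this case $j(\gamma)j(-\gamma)=1$ and $\chi=\arcsin\lambda+O(E)$. For fixed $\kappa<1$, (2.5) then agrees with the resonance width found in [5].

We also need a bound in the wedge $0\le\arg(\lambda-\alpha)\le\pi/6$ and its mirror image in the imaginary axis. With $m=\phi_0'(0)/\phi_0(0)$, we have there

$$R=-(1+O(E))\,\frac{m-\Lambda(\gamma)}{m-\Lambda(-\gamma)} .$$

For $\operatorname{Im}\lambda>0$, Green's identity shows that $\operatorname{Im}m$ and $\operatorname{Im}\gamma$ have the same sign. The denominator thus has modulus at least $|\operatorname{Re}\lambda|-O(E)$, which is comparable to $|\lambda|$. So $R$ and $R_{\rm m}$ are analytic and uniformly bounded in the wedges.

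They are continuous up to $\mathbb R$, because $J(\gamma)$ and $J(-\gamma)$ cannot vanish together for $\gamma\ne0$. They are $O(1/\lambda)$ at infinity, because $m=\gamma+O(1)$.

## 3 Painlevé Model

### 3.1 The Self-Similar Rarefaction Wave and Its Darboux Transform

Let $y(s)$ be the Hastings–McLeod solution of $y''=sy+2y^3$, for which $y\sim\operatorname{Ai}(s)$ at $+\infty$ [19]. It satisfies $y>0$ and $y'<0$. As $s\to-\infty$ it has the differentiable expansion $y=\sqrt{-s/2}\,(1+O(s^{-3}))$. Set

$$Q=y'-y^2<0. \tag{3.1}$$

This is the profile of a self-similar RW, with $Q\sim s/2$ on the left.

Define $f(s,w)=e^{4w^3/3-ws}\tilde f(s,w)$ by

$$\tilde f(s,w)=1-\int_0^\infty\frac{1-e^{-2w\xi}}{2w}\,Q(s+\xi)\,\tilde f(s+\xi,w)\,d\xi . \tag{3.2}$$

Then $f_{ss}+Qf=w^2f$. Since $Q$ decays faster than any exponential at $+\infty$, the iteration of (3.2) converges for all $w$, and $f$ is entire in $w$. For real $w$ of either sign every term is positive, so $f>0$.

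Call $(w_1,w_2)$ *admissible* if $w_1+w_2>0$ and the two numbers are real or complex conjugate. For such a pair $f(s,w_1)f(s,w_2)>0$, and we define

$$\tau(s)=\int_s^\infty f(\xi,w_1)f(\xi,w_2)\,d\xi,\qquad U(s;w_1,w_2)=Q(s)+2\,\partial_s^2\log\tau(s). \tag{3.3}$$

The function $U$ is real and smooth. Differentiation shows that

$$W\big(f(\cdot,w_1),f(\cdot,w_2)\big)=(w_1^2-w_2^2)\,\tau. \tag{3.4}$$

### 3.2 Lax Pair Estimates

With Pauli matrices $\sigma_n$, the Flaschka–Newell pair for $-y$ is $p_\zeta=Ap$, $p_s=Bp$, where

$$A=-i(4\zeta^2+s+2y^2)\sigma_3-4\zeta y\,\sigma_1+2y'\sigma_2,\qquad B=-i\zeta\sigma_3-y\sigma_1 .$$

Put $\vartheta=\frac43\zeta^3+s\zeta$. The Riemann–Hilbert characterization of $y$ [11, 20] provides a vector solution $p$, entire in $\zeta$, with the following properties. The vector $\tilde p(\zeta)=\sigma_1p(-\zeta)$ is a second solution, $\det(\tilde p,p)=1$, and

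$$\begin{aligned}p&=e^{i\vartheta}\big(e_2+O(1/\zeta)\big),&&-\pi/3<\arg\zeta<4\pi/3,\\ \tilde p-p&=e^{-i\vartheta}\big(e_1+O(1/\zeta)\big),&&0<\arg\zeta<\pi .\end{aligned} \tag{3.5}$$

On closed subsectors these estimates are uniform for $s$ bounded below. Also $e^{-i\vartheta}p\to e_2$ as $s\to+\infty$ when $\operatorname{Im}\zeta>0$. The $s$-equation then gives $f(s,w)=(1,1)\,p(iw)$.

For $s<0$, put $a=\sqrt{-s/2}$, $k=(\zeta^2-a^2)^{1/2}\sim\zeta$ and $G=\frac43k^3$. Let

$$N=\frac1{\sqrt{2k(\zeta+k)}}\begin{pmatrix}\zeta+k&ia\\-ia&\zeta+k\end{pmatrix},\qquad \epsilon=\frac1{|\zeta|(1+a)^2}.$$

Fix $c_1>0$ and take $|\zeta|$ large with $\min(|\zeta|,|k|)\ge c_1a$. Then $|k|$ and $|\zeta|$ are comparable. One checks that

$$N^{-1}(-i\zeta\sigma_3-a\sigma_1)N=-ik\sigma_3,\qquad N^{-1}N_\zeta=\frac{a\sigma_2}{2k^2}.$$

The vector $N^{-1}p$ solves a system with the traceless matrix $\hat A=N^{-1}AN-N^{-1}N_\zeta$. By the expansion of $y$, $\hat A=-iG_\zeta(\sigma_3+O(\epsilon))$. Moreover

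$$-\det\hat A=-G_\zeta^2+\Big(2y'-\frac a{2k^2}\Big)^2-(s+2y^2)^2=-G_\zeta^2+O\big((1+a)^{-2}\big).$$

So $\hat A$ has eigenvalues $\mp iG_\zeta+O(\epsilon/|\zeta|)$. It is diagonalized by a matrix $I+O(\epsilon)$ whose derivative is $O(\epsilon/|\zeta|)$. After this second change of basis the coefficient matrix is $-iG_\zeta\sigma_3+O(\epsilon/|\zeta|)$.

We may assume $\operatorname{Re}k\ge0$, since $p(-\zeta^*)=p(\zeta)^*$. For $-\pi/6\le\arg k\le\pi/2$, integrate from infinity along $\arg k=\pi/6$, and then along the circle $|k|=\text{const}$. On this path $\operatorname{Im}G$ decreases. Also $|\zeta|$ stays comparable to $|k|$, because $|k^2+a^2|$ is monotone in $|\arg k|$ on the circle. The resulting Volterra operator has norm $O(\epsilon)$. Its solution is recessive on the initial ray, so it is $p$:

$$p=e^{iG}N\big(e_2+O(\epsilon)\big),\qquad-\pi/6\le\arg k\le7\pi/6 . \tag{3.6}$$

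Suppose in addition that $\operatorname{dist}(\zeta,[-a,a])\ge c_1|\zeta|$. For $\pi/6\le\arg k\le\pi/2$, use instead the ray of argument $\max(\arg k,5\pi/12)$, followed by the circle. The distance condition keeps this path away from $k=ia$, and $\operatorname{Im}G$ increases along it. The same argument gives $\tilde p-p=O(e^{-iG})$.

On $0\le\arg k\le\pi/3$ we have $|e^{iG}|\le|e^{-iG}|$. There the bounds $O(e^{-iG})$ for $\tilde p$ and for $\tilde p-p$ imply each other. Hence, under the distance condition,

$$p=O(e^{iG})\quad(-\pi/4\le\arg k\le5\pi/4),\qquad \tilde p-p=O(e^{-iG})\quad(\operatorname{Im}\zeta\ge0). \tag{3.7}$$

For $s\ge0$ we set $a=0$, $k=\zeta$ and $G=\vartheta$. Then (3.7) follows from (3.5).

## 4 Uniform Asymptotics

### 4.1 Modulation Parameters

**Region I: $X<0$.** Let $b=\sqrt{1-x/(6t)}$, which is less than $\alpha$, and define

$$d(\lambda)=\frac1\pi\int_0^\pi\frac{\chi(\lambda)-\chi(b\cos\varphi)}{\lambda-b\cos\varphi}\,d\varphi,\qquad d_0=d(0),\qquad \nu(\lambda)=\frac{d(\lambda)-d_0}{12\lambda}. \tag{4.1}$$

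**Region II: $X\ge0$.** Let $\lambda_0=i\min\big(\sqrt{X/(12t)},\rho\big)$, and define

$$d_0=\frac{\chi(\lambda_0)}{\lambda_0},\qquad \nu(\lambda)=\frac{\chi(\lambda)-d_0\lambda}{12\lambda^2+X/t}. \tag{4.2}$$

The definitions agree at $X=0$, where $d_0=\chi'(0)$. In both regions put $T=(3t)^{1/3}$ and

$$z(\lambda)=\lambda+\frac{\nu(\lambda)}t,\qquad s=\frac{X+d_0}T,\qquad w_n=-iT\,z(i\gamma_n). \tag{4.3}$$

Let $D$ be the set of points within a small fixed distance of $[-\alpha,\alpha]\cup[-i\rho_1,i\rho_1]$. Its closure lies in $\mathcal U$ and avoids $\pm i\rho$. The number $d_0$ is real and bounded. Near $\overline D$, the function $\nu$ is odd, analytic, real on the real axis, and uniformly bounded by the maximum principle. Therefore

$$w_1\pm w_2=T(\gamma_1\pm\gamma_2)\big(1+O(1/t)\big), \tag{4.4}$$

and $(w_1,w_2)$ is admissible by (2.5).

These parameters are chosen to match two phase functions. In Region I let $r=(\lambda^2-b^2)^{1/2}\sim\lambda$ and

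$$h=\chi-rd=\frac r\pi\int_0^\pi\frac{\chi(b\cos\varphi)}{\lambda-b\cos\varphi}\,d\varphi .$$

The function $h$ is odd, analytic off $[-b,b]$, and uniformly $O(1/\lambda)$ outside $D$. Set

$$g=4tr^3+d_0r,\quad g_0=4tr^3-h\quad\text{(Region I)},\qquad g=\theta+d_0\lambda,\quad g_0=\theta\quad\text{(Region II)}.$$

Then $g_0=\theta+O(1/\lambda)$ at infinity. To first order, $g(z(\lambda))-g(\lambda)$ equals $12\lambda r\nu$ in Region I and $(12\lambda^2+X/t)\nu$ in Region II. By (4.1) and (4.2),

$$g(z(\lambda))=g_0(\lambda)+\chi(\lambda)+O(1/t),\qquad\lambda\in\partial D. \tag{4.5}$$

At a fixed distance from $[-\alpha,\alpha]$ we also have

$$G(T\lambda)=g(\lambda)+O(1/t). \tag{4.6}$$

This follows by expanding $4t\big(\lambda^2+(X+d_0)/(6t)\big)^{3/2}$. When $X$ and $s$ have different signs, one uses $X=O(1)$.

### 4.2 The Mean Field

Let $\Sigma$ consist of $[-\alpha,\alpha]$, the two rays $\alpha+e^{\pm i\pi/6}\mathbb R_+$, and their negatives. It divides the plane into an upper region, two lateral regions and a lower region. In these regions define, respectively,

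$$V[R_{\rm m}]=\begin{pmatrix}1&0\\R_{\rm m}(\lambda)&1\end{pmatrix},\qquad I,\qquad\begin{pmatrix}1&R_{\rm m}(-\lambda)\\0&1\end{pmatrix}.$$

Only the values on $\Sigma$ and in $D$ are needed. We seek a locally bounded matrix $\Phi$, analytic off $\Sigma$, such that

$$\Phi_+=\Phi_-V_-^{-1}V_+\ \text{ on }\Sigma,\qquad \Phi e^{i\theta\sigma_3}=I+O(1/\lambda). \tag{4.7}$$

Put $Y(\lambda)=(\tilde p,p)(T\lambda)\,V[-1]\,e^{ig\sigma_3}$. Then $\det Y=1$ and $Y\to I$ at infinity. By (3.7) and (4.6), $Y$ is uniformly bounded outside $D$. Each of its pieces also continues analytically and boundedly to discs of fixed radius around the corresponding points of $\partial D$. Define

$$\Pi=\begin{cases}(\tilde p,p)(Tz(\lambda))\,V[-1]\,e^{i\chi\sigma_3},&\lambda\in D,\\ Y(\lambda)\,e^{-ig_0\sigma_3},&\lambda\notin\overline D,\end{cases}$$

where $V[-1]$ is chosen according to the position of $\lambda$. Write $\Phi=\mathcal E\,\Pi$. The jumps of $\mathcal E$ are as follows.

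- There are none inside $D$, because $V[-1]e^{i\chi\sigma_3}=e^{i\chi\sigma_3}V[R_{\rm m}]$.
- On $\partial D$, the inner value of $\Pi$ is $Y(z)e^{-i(g(z)-\chi)\sigma_3}$. Cauchy's estimate gives $Y(z)=Y(\lambda)+O(1/t)$, so the jump is $I+O(1/t)$ by (4.5).
- On the upper rays outside $D$, both $\operatorname{Im}g$ and $\operatorname{Im}g_0$ exceed $c_2t|\lambda|^3$ for some $c_2>0$. Since $Y$ and $R_{\rm m}$ are bounded, the jump is $I+O(e^{-2c_2t|\lambda|^3})$. The lower rays are symmetric.

This is a small-norm Riemann–Hilbert problem on a fixed contour, so it is solvable for $t\ge t_0$ [11, 20]. The jumps are piecewise analytic and consistent at the intersections, so the solution is bounded there. We have $\mathcal E=I+O(1/t)$ on compact subsets of $D$. Each coefficient in the expansion of $\mathcal E-I$ at infinity is also $O(1/t)$. Uniqueness gives $\Phi(-\lambda)=\sigma_1\Phi(\lambda)\sigma_1$, and likewise for $\mathcal E$.

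The jumps of $\Phi e^{i\theta\sigma_3}$ depend analytically on $X$, and hence so does $\Phi$. The jumps in (4.7) do not depend on $X$. Liouville's theorem and the symmetry therefore give

$$\Phi_X=(-i\lambda\sigma_3+v\sigma_1)\Phi$$

for some $v(X,t)$.

Let $P$ be the second column of $\Phi$ in the upper and lateral regions. It has no jump on the upper rays, and it continues to all of $D$ as $e^{-i\chi}\mathcal E\,p(Tz)$. The function $\psi_{\rm m}=(1,1)P$ solves the scattering equation with potential $q_{\rm m}=-v_X-v^2$.

The Riccati equations for the ratios of components give

$$\frac{P_1}{P_2}=\frac v{2i\lambda}-\frac{v_X}{(2i\lambda)^2}+O(\lambda^{-3}),\qquad\frac{p_1}{p_2}=-\frac y{2i\zeta}+\frac{y'}{(2i\zeta)^2}+O(\zeta^{-3}).$$

Outside $D$, $P$ is a multiple of $\mathcal E\,p(T\lambda)$. The quantities $y/T$ and $y'/T^2$ are bounded. Comparing coefficients yields

$$v=-y(s)/T+O(1/t),\qquad q_{\rm m}=T^{-2}Q(s)+O(1/t). \tag{4.8}$$

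Next put

$$C_v(\lambda)=\begin{pmatrix}1&1\\v-i\lambda&v+i\lambda\end{pmatrix},\qquad M(\lambda)=C_v(\lambda)\,\mathcal E(\lambda)\,C_{-y/T}(z(\lambda))^{-1}.$$

In $D$ we then have

$$e^{i\chi}\begin{pmatrix}\psi_{\rm m}\\\psi_{\rm m}'\end{pmatrix}=M\begin{pmatrix}f\\T^{-1}f_s\end{pmatrix}\big(s,-iTz(\lambda)\big). \tag{4.9}$$

The matrix $M$ is even in $\lambda$ and has at most a simple pole at $0$, so it is analytic there. Away from $0$ we have $M=I+O(1/t)$ by (4.8). The maximum principle extends this to all compact subsets of $D$.

### 4.3 The Wronskian

Let $\psi_n$ be $e^{i\chi}\psi_{\rm m}$ at $\lambda=i\gamma_n$. Let $M_n$ and $F_n$ be the matrix and vector on the right of (4.9) at that point. Define

$$\tau_{\rm m}=\frac{W(\psi_1,\psi_2)}{\gamma_1^2-\gamma_2^2},\qquad\text{so that}\qquad\tau_{\rm m}'=-\psi_1\psi_2 .$$

The denominator is exponentially small. However, $M$ is an analytic function of $\lambda^2$, so $M_2-M_1=O(|\gamma_1^2-\gamma_2^2|/t)$. Now

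$$W(\psi_1,\psi_2)=\det M_1\,\det(F_1,F_2)+\det\big(M_1F_1,(M_2-M_1)F_2\big).$$

Together with (3.4) and (4.4), this gives

$$\tau_{\rm m}=T\tau\,\big(1+O(1/t)\big)+O\big(|F_1||F_2|/t\big).$$

Positivity controls the last term. The functions $f_n(\xi)=f(s+\xi/T,w_n)$ have Cauchy data $F_n$ at $\xi=0$, and $T\tau=\int_0^\infty f_1f_2\,d\xi$. They solve $f_n''=T^{-2}(w_n^2-Q)f_n$, whose coefficient is uniformly bounded on $|\xi|\le1$. There are two cases.

- For a conjugate pair, $\int_0^1|f_1|^2d\xi$ is bounded below by a fixed multiple of $|F_1|^2$.
- For a real pair, positivity of $f_n$ on both sides of $0$ forces $|f_n'(0)|\le Cf_n(0)$. Hence $f_n\ge f_n(0)/2$ on an interval of fixed length.

In both cases the integrand is positive everywhere. Therefore

$$|F_1||F_2|\le C\,T\tau,\qquad \tau_{\rm m}=T\tau\,\big(1+O(1/t)\big)\ne0. \tag{4.10}$$

### 4.4 Restoring the Soliton

Let $\mathcal D\varphi=W(\psi_1,\psi_2,\varphi)/W(\psi_1,\psi_2)$. By Crum's theorem [10], $\mathcal D$ maps solutions for the potential $q_{\rm m}$ to solutions for $q_{\rm m}+2(\log\tau_{\rm m})''$. On solutions, $\mathcal D\varphi=(\gamma^2+a_0)\varphi+a_1\varphi'$, with $a_0,a_1$ independent of $\lambda$.

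Let $\phi_{\rm m}=(1,1)\Phi e_1$ in the upper region. By (4.7), it continues to $D$ and to the wedges of Sec. 2.3 as $\psi_{\rm m}(-\lambda)+R_{\rm m}\psi_{\rm m}(\lambda)$. Set

$$\psi=\frac{\mathcal D\psi_{\rm m}}{(\gamma-\gamma_1)(\gamma-\gamma_2)},\qquad\phi=\frac{\mathcal D\phi_{\rm m}}{(\gamma+\gamma_1)(\gamma+\gamma_2)} .$$

We check the three properties of Sec. 2.1. The numerator of $\psi$ vanishes at $\gamma_1$ and $\gamma_2$, so $\psi$ is analytic in $D$ and in the closed upper half-plane. By (2.6), $\phi=\psi(-\lambda)+R\psi(\lambda)$ on $\mathbb R$ and throughout $D$.

The only possible singularity of $\phi$ in the closed upper half-plane is at $\gamma=-\gamma_2\ge0$. If $\gamma_2<0$, the last identity gives the required residue. If $\gamma_2=0$, it shows that $\phi$ is regular. The normalization at infinity follows from (4.7); in the wedges we also use $R_{\rm m}e^{2i\theta}=O(1/\lambda)$.

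Thus $\psi$ is the Jost function of $q$, and we have the exact representation

$$u=1+q_{\rm m}+2\,\partial_X^2\log\tau_{\rm m}=1+q_{\rm m}-\frac{2(\psi_1\psi_2)'}{\tau_{\rm m}}-2\Big(\frac{\psi_1\psi_2}{\tau_{\rm m}}\Big)^2. \tag{4.11}$$

In particular, the trapped soliton is produced by a Darboux transformation at a conjugate pair of points.

By (4.9), $(\psi_n,\psi_n')^{\mathsf T}=F_n+O(|F_n|/t)$. By (4.10), both quotients in (4.11) are then bounded, and each differs by $O(1/t)$ from its counterpart formed from $f_1$, $f_2$ and $T\tau$. Adding (4.8) proves the main result.

> **Theorem 1.** There are constants $L_0,t_0,C$, depending only on $S,\delta,\mathcal K$, such that the solution with data (1.2) satisfies
> $$\big|u(x,t)-1-(3t)^{-2/3}U(s;w_1,w_2)\big|\le C/t$$
> throughout the range (1.3). Here $U$ is given by (3.3), and $s,w_1,w_2$ by (4.3).

## 5 Soliton–RW Results

### 5.1 The Soliton on the Ramp

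In addition to (1.3), assume

$$|\kappa-1|\ge\delta,\qquad x/t\le6\min(1,\kappa^2)-\delta,\qquad t\le L/\delta. \tag{5.1}$$

This is the regime of modulation theory. In it, $E$ is exponentially small in $t$. Put

$$\varkappa=\sqrt{\kappa^2-x/(6t)},\qquad d_*=d\big(\sqrt{1-\kappa^2}\big)\in\mathbb R .$$

Apply (3.6) at $\zeta=iw_1$, with $s$ replaced by $s+\xi/T$ and $0\le\xi\le\delta t/2$. There $\epsilon=O(1/t)$ and $k=iK$, where by (4.1) and (4.3)

$$K^2=w_1^2+a^2=T^2\Big(\varkappa^2-\frac{\xi+d_*}{6t}+O(t^{-2})\Big).$$

With relative errors $O(1/t)$, this gives $f_1^2=(1+a/K)e^{8K^3/3}$ and $f_1'/f_1=-K/T$.

Since $|A|=O(T^2)$ and $w_1+w_2=O(T\Gamma)$, the vectors $p(iw_2)$ and $p(-iw_1)$ agree up to a relative error $O(t\Gamma)$. If $\kappa<1$, then $f_2=f_1^*$. If $\kappa>1$, then (3.7) gives $\sigma_1p(-iw_1)=p(iw_1)+O(e^{-4K^3/3})$. In either case the product $Z=f_1f_2$ satisfies

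$$Z(0)=\Big(1+\frac b\varkappa\Big)e^{8t\varkappa^3-2\varkappa d_*}\big(1+O(1/t)\big),\qquad\frac{Z'}Z=-\frac{2K}T+O(1/t).$$

Its integral over $[0,\delta t/2]$ is therefore $Z(0)(1+O(1/t))/(2\varkappa)$.

For the rest of the integral, use (3.4) at $\xi=\delta t/2$, together with $W(f(\cdot,w),f(\cdot,-w))=2w$. This gives $\Gamma^{-1}(1+O(1/t))+O(t|e^{8K^3/3}|)$. At that value of $\xi$ the last term is exponentially small relative to $Z(0)$. Hence

$$T\tau=\Big(\frac1\Gamma+\frac{Z(0)}{2\varkappa}\Big)\big(1+O(1/t)\big).$$

Define $\Theta$ by $e^{2\Theta}=\Gamma Z(0)/(2\varkappa)$. The Darboux term in Theorem 1 becomes

$$-\frac{2Z'(0)}{T\tau}-2\Big(\frac{Z(0)}{T\tau}\Big)^2=2\varkappa^2\operatorname{sech}^2\Theta+O(1/t).$$

Also $1+T^{-2}Q(s)=x/(6t)+O(1/t)$. Inserting (2.5) and dropping terms $O(1/t)$ from $\Theta$ gives the following.

> **Theorem 2.** In the range (1.3), (5.1), for both trapped and tunneling solitons,
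> $$u=\frac x{6t}+2\varkappa^2\operatorname{sech}^2\Theta+O(1/t),\qquad
> \Theta=4t\varkappa^3-\kappa L-\varkappa d_*+\frac12\log\frac{4\kappa^3(\varkappa+b)}{\varkappa^2\,j(\eta_0)j(-\eta_0)} .$$
> For $S=H$, one has $j(\eta_0)j(-\eta_0)=1$, and $d_*$ may be computed from (4.1) with $\chi=\arcsin$.

The two large terms of $\Theta$ cancel when $\varkappa=\kappa(t_1/t)^{1/3}$, where $t_1=L/(4\kappa^2)$. This proves the amplitude $2\kappa^2(t_1/t)^{2/3}$ and the trajectory $x=6\kappa^2t\,[1-(t_1/t)^{2/3}]$ predicted in [1]. The remaining terms move the peak by a distance of the order of its width, so they are needed for a pointwise approximation.

### 5.2 The Trapping–Tunneling Crossover

Let $\mathcal K$ contain a neighborhood of $1$. The distance from the threshold is measured by

$$\beta=\gamma_1\gamma_2/\Gamma^2 .$$

By (2.4), (2.5) and continuity in $\kappa$, any given real value of $\beta$ is attained when $L$ is large. Bounded $\beta$ forces $\kappa=1+O(e^{-2L})$.

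For $S=H$, (2.8) gives $J(0)=\tanh\kappa L-\kappa$. For bounded $\beta$ it follows that

$$\beta=\tfrac1{32}\,e^{4L}(\tanh\kappa L-\kappa)\,(1+o(1)),\qquad\Gamma\sim8e^{-2L}. \tag{5.2}$$

So the window has width of order $e^{-4L}$ and is centered at $\kappa\approx1-2e^{-2L}$. The value $\kappa=1$ lies on the tunneling side.

Write $\gamma_n=\Gamma\hat\gamma_n$, where $\hat\gamma_{1,2}=\frac12\pm\sqrt{\frac14-\beta}$. Rescale by $X=\hat X/\Gamma$ and $t=\hat t/\Gamma^3$, and put $\hat T=(3\hat t)^{1/3}$. Then (4.3) gives $s=\hat X/\hat T+O(\Gamma)$ and $w_n=\hat T\hat\gamma_n+O(\Gamma^3)$. The error in Theorem 1 is $O(\Gamma^3)$, and $U$ is smooth in its arguments. This proves the next result.

> **Theorem 3.** Uniformly for $(\beta,\hat X,\hat t)$ in compact subsets of $\mathbb R\times\mathbb R\times(0,\infty)$, as $L\to\infty$,
> $$\frac{u-1}{\Gamma^2}=q_\beta(\hat X,\hat t)+O(\Gamma),\qquad q_\beta=\hat T^{-2}\,U\big(\hat X/\hat T;\ \hat T\hat\gamma_1,\ \hat T\hat\gamma_2\big).$$
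> The limit $q_\beta$ does not depend on the step profile $S$.

Each $q_\beta$ solves KdV, since it is a smooth, locally uniform limit of solutions. The time scale $\Gamma^{-3}$ is of order $e^{6L}$.

To find the outcome as $\hat t\to\infty$, note from (3.2) that $\tilde f\to1$ as $w\to\infty$ in $\operatorname{Re}w\ge0$. The convergence holds with all $s$-derivatives, uniformly for $s$ bounded below. Up to a factor exponential in $s$, which does not affect $U$, the function $\tau$ equals

$$\hat T\int_0^\infty e^{-\hat T\xi}\,\tilde f(s+\xi,w_1)\,\tilde f(s+\xi,w_2)\,d\xi .$$

**Trapping, $\beta>0$.** Both $w_n$ tend to infinity in the right half-plane, so $U\to Q=y'-y^2$ locally uniformly in $s$.

**Threshold, $\beta=0$.** Now $w_2=0$ and $f(s,0)=\exp\int_s^\infty y$. Hence $U\to Q-2y'=-y'-y^2$. The soliton remains at the front of the RW as the self-similar hump $2|y'(s)|\,\hat T^{-2}$.

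**Tunneling, $\beta<0$.** Put $\hat\eta=-\hat\gamma_2$ and $\hat X=4\hat\eta^2\hat t+\xi$. By (3.5), uniformly for $\xi$ bounded below, $f(s,w_2)\sim2\cosh\hat\eta\xi$, while $f(s,w_1)$ is asymptotically proportional to $e^{-(1+\hat\eta)\xi}$. The $s$-equation gives the corresponding limits of the derivatives. Integrating, we find

$$q_\beta\to2\hat\eta^2\operatorname{sech}^2\big(\hat\eta\xi+\tfrac12\log(1+2\hat\eta)\big).$$

The three cases are summarized below.

| Condition | Spectral data | Outcome as $\hat t\to\infty$ |
|---|---|---|
| $\beta>0$ | two resonances | front profile $y'-y^2$ |
| $\beta=0$ | one resonance at the edge of the spectrum | front profile $-y'-y^2$ |
| $\beta<0$ | one eigenvalue | a soliton of amplitude $2\Gamma^2\hat\eta^2$ escapes |

### 5.3 The Phase Shift

A transmitted soliton is asymptotically centered at $x=(6+4\eta^2)t+x_s$, where $x_s=(2\eta)^{-1}\log(c_0/2\eta)$ [4]. Taking the residue of (2.6) at $\gamma=\eta$, with $\gamma_1=\eta+\Gamma$, gives the exact formulas

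$$c_0=e^{2i\chi(i\eta)}\,\frac{2\eta\,\Gamma}{2\eta+\Gamma},\qquad x_s=-\frac1{2\eta}\log\Big(1+\frac{2\eta}\Gamma\Big)-\frac{\chi(i\eta)}{i\eta}. \tag{5.3}$$

For fixed $\kappa>1$ this is $x_s=-\kappa L/\eta_0+O(1)$, as in modulation theory. As $\eta\downarrow0$, however, $x_s$ has the finite limit $-1/\Gamma-\chi'(0)$. For the sharp step, the delay at the threshold is asymptotic to $e^{2L}/8$.

For $S=H$ and fixed $\kappa>1$, (5.3) gives $c_0\sim8\kappa^3E/(\kappa+\eta_0)^2$. The value in [1, Sec. 4.3.1] is $2\kappa^2E/\eta_0$. It comes from evaluating the scattering data at $\eta_0$ instead of $\eta$. That replacement changes the residue at leading order, because $R$ has a zero within $O(E)$ of its pole. The ratio of the two values is $4\kappa\eta_0/(\kappa+\eta_0)^2$, which is close to $1$ for large solitons and tends to $0$ as $\kappa\downarrow1$.

## 6 Conclusion

One function, a two-fold Darboux transform of the Hastings–McLeod rarefaction wave, describes KdV soliton–RW interaction on $x\ge\delta t$ with error $O(1/t)$. The estimate is uniform across trapping, tunneling and the transition between them. Away from the threshold it justifies the modulation predictions and supplies the soliton's phase on the ramp. At the threshold it yields the family $q_\beta$ and a finite phase shift.

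The analysis does not cover the foot of the ramp, $x<\delta t$, or steps whose transition layer has infinite width. It also leaves the step-down problem untreated. A corresponding formula for soliton–dispersive shock wave interaction would require a different model solution.
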